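\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Blaschke--Santal\'o inequalities for quotients of $L_p$}
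\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be the unit ball of an $n$-dimensional quotient of $L_p$, where
$p\ge2$, and let $V=\|\cdot\|_L^p/p$. We prove the weighted
Blaschke--Santal\'o inequality
$|K|\,|\nabla V^*(K^\circ)|^{p-1}\le|L|^p$ for every symmetric convex body
$K$, and find all cases of equality. This answers a question of Colesanti,
Kolesnikov, Livshyts and Rotem for a class of norms with no unconditional
structure. Equivalently, $L$ satisfies the even $L_{-s}$-Minkowski
inequality with $s=n/(p-1)$. These inequalities join the classical
Blaschke--Santal\'o inequality, at $p=2$, to the logarithmic Minkowski
inequality for zonoids, at $p=\infty$. The exponent is optimal for every
projection of $B_p^N$. For $p>2$ we also classify the symmetric solutions of
the corresponding $L_{-s}$-Minkowski problem, without regularity or curvature
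assumptions. Sharp Fradelizi--Meyer and Brascamp--Lieb inequalities follow for
all quotients of $L_p$.
\end{abstract}

\section{Introduction and main results}

Let $K\subset\R^n$, $n\ge2$, be an origin-symmetric convex body and let
$K^\circ$ be its polar. According to Blaschke \cite{Blaschke} and Santal\'o
\cite{Santalo},
\begin{equation}\label{eq:BS}
 |K|\,|K^\circ|\le|B_2^n|^2,
\end{equation}
with equality only for ellipsoids. In the functional form of Ball
\cite{Ball}, and in its extensions by Artstein-Avidan, Klartag and Milman
\cite{AKM} and by Fradelizi and Meyer \cite{FM}, the extremal functions again
have ellipsoids as level sets. The same Euclidean geometry appears in the
recent inequality $\mu(K)\mu(K^\circ)\le\mu(B_2^n)^2$ for even log-concave
measures \cite{Hyperbolic}.

Colesanti, Kolesnikov, Livshyts and Rotem \cite{CKLR} proposed a version in
which another body $L$ takes the place of the Euclidean ball. Let $p>1$, let
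$V(x)=\|x\|_L^p/p$, and let $V^*$ be the Legendre transform of $V$. They asked
\cite[Question~1.2 and Proposition~1.3]{CKLR} for which $V$ one has
\begin{equation}\label{eq:main}
 |K|\,|\nabla V^*(K^\circ)|^{p-1}\le|L|^p
\end{equation}
for all symmetric convex bodies $K$. The answer is negative in general. They
proved \eqref{eq:main} for unconditional $V$ satisfying two further concavity
and monotonicity conditions, in particular for $L=B_r^n$ with $p\ge r\ge2$.
Kolesnikov, Livshyts and Rotem \cite{KLR} then showed that \eqref{eq:main} is
equivalent to an $L^p$ form of the Fradelizi--Meyer theorem, and derived from
it a family of cost, transport and variance inequalities. The proof of
\eqref{eq:main} in \cite{CKLR} uses Steiner symmetrization in the coordinate
directions, so it requires $n$ hyperplanes of symmetry.

The question also belongs to Lutwak's $L_p$ Brunn--Minkowski theory
\cite{Lutwak}. Write $h_L$ for the support function and $S_L$ for the surface
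area measure of $L$. With $s=n/(p-1)$, inequality \eqref{eq:main} is the even
$L_{-s}$-Minkowski inequality
\begin{equation}\label{eq:Mink}
 \frac1{n|L|}\int_{\Sph^{n-1}}\left(\frac{h_L}{h_K}\right)^{s}h_L\,dS_L
 \le\left(\frac{|L|}{|K|}\right)^{s/n};
\end{equation}
see Lemma~\ref{lem:polar}. It becomes stronger as $s$ increases. Its
Euler--Lagrange equation is the $L_{-s}$-Minkowski problem
\begin{equation}\label{eq:problem}
 h_K^{1+s}\,dS_K=c\,h_L^{1+s}\,dS_L,\qquad c>0.
\end{equation}

The limit $s\to0$ of \eqref{eq:Mink} is the logarithmic Minkowski inequality
conjectured by B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}. It was proved
for zonoids $L$ by van Handel \cite{vH}, and Xi \cite{Xi} gave another proof
and the equality cases. A proof for all symmetric $L$ has been announced by
OpenAI \cite{OpenAI}. That result cannot be pushed to any $s>0$:
inequality \eqref{eq:Mink} then fails for the cube, and uniqueness in
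\eqref{eq:problem} fails even for some smooth bodies \cite{MilmanIso}.

For $s>0$, the positive results other than \cite{CKLR} concern ellipsoids or
depend on quantitative curvature estimates. Brendle, Choi and Daskalopoulos
\cite{BCD} proved uniqueness for the ball when $s<n$. Building on the local
theory of Kolesnikov and Milman \cite{KM}, Milman \cite{Milman} obtained
\eqref{eq:Mink} under curvature bounds, and with $s=1/4$ for a suitable body
within distance $8$ of any given one. Ivaki and Milman \cite{IMpinch} proved
\eqref{eq:Mink} and uniqueness for $s\le(n+1)/\gamma-1$, provided the Hessian
of $\|\cdot\|_L^2$ stays within a factor $\gamma>1$ of a constant matrix.

We prove \eqref{eq:main}, with the sharp exponent, for a linearly invariant
class defined without symmetry or curvature conditions. For $1\le q\le2$, call
$L$ an \emph{$L_q$-zonoid} if
\begin{equation}\label{eq:zonoid}
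 h_L(\xi)^q=\int_{\Sph^{n-1}}|\ip{\xi}{v}|^q\,dm(v)
\end{equation}
for a finite Borel measure $m$ whose support spans $\R^n$. If
$p=q/(q-1)<\infty$, these are exactly the unit balls of the $n$-dimensional
quotients of $L_p$. They include all projections of $B_p^N$ and all $L_q$
centroid and projection bodies \cite{LZ,LYZ}. For $q=1$ they are the zonoids,
and for $q=2$ the ellipsoids. Put
\[
 \A_m=\{T\text{ linear}:\ Tv\in\R v\text{ for every }v\in\supp m\}.
\]

\begin{theorem}\label{thm:main}
Let $p\ge2$, let $q=p/(p-1)$, and let $L$ be an $L_q$-zonoid with generating
measure $m$. Then \eqref{eq:main} holds with $V=\|\cdot\|_L^p/p$ for every
symmetric convex body $K$. If $p>2$, equality holds if and only if $K=TL$ for
an invertible $T\in\A_m$.
\end{theorem}

The equality cases have a simple description. The measure $m$ splits $L$ into
an $\ell_p$-sum of lower-dimensional bodies, and the maps in $\A_m$ dilate the
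summands independently. If there is only one summand, $K$ must be a dilate of
$L$. The proof also shows that the functional has no other critical points.

\begin{theorem}\label{thm:unique}
Let $1<q\le2$ and let $L$ be an $L_q$-zonoid with generating measure $m$.
Suppose that $0<s\le n(q-1)$ and $s<n$. Then every symmetric convex body $K$
satisfies \eqref{eq:Mink}, and the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] equality holds in \eqref{eq:Mink};
\item[\textup{(ii)}] $K$ solves \eqref{eq:problem} for some $c>0$;
\item[\textup{(iii)}] $K=TL$ for an invertible map $T$, which is a multiple of
the identity if $s<n(q-1)$ and belongs to $\A_m$ if $s=n(q-1)$.
\end{enumerate}
\end{theorem}

The range of $s$ is exact for every projection of $B_p^N$: we show in
Section~\ref{sec:examples} that \eqref{eq:Mink} fails for all $s>n(q-1)$
whenever $m$ has an atom. Letting $q\uparrow2$ in Theorem~\ref{thm:unique}
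gives \eqref{eq:BS}, and letting $q\downarrow1$ gives the logarithmic
Minkowski inequality for zonoids. Neither of these results, nor
\cite{OpenAI}, is used in the proof.

Theorem~\ref{thm:main} verifies the hypothesis of \cite[Section~6]{KLR} for all
quotients of $L_p$. In particular, it has the following functional form.

\begin{corollary}\label{cor:functional}
Let $p\ge r\ge2$, let $\|\cdot\|$ be the norm of an $n$-dimensional quotient
of $L_r$, and let $V=\|\cdot\|^p/p$. Suppose that $\rho\ge0$ is measurable,
that $f,g\ge0$ are integrable, that $f$ is even, and that
\[
 f(x)g(y)^{p-1}\le\rho(\ip{x}{\nabla V(y)})^p
 \qquad\text{whenever }\ip{x}{\nabla V(y)}>0.
\]
Then
\begin{equation}\label{eq:FM}
 \int f\left(\int g\right)^{p-1}
 \le\left(\int\rho(\|x\|^p)\,dx\right)^p.
\end{equation}
In particular, every even $\Phi$ with $0<\int e^{-\Phi}<\infty$ satisfies
\begin{equation}\label{eq:functional}
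 \int e^{-\Phi}\left(\int e^{-\Phi^*(\nabla V(y))/(p-1)}\,dy\right)^{p-1}
 \le\left(\int e^{-V}\right)^p.
\end{equation}
\end{corollary}

The main step of the proof is a trace inequality. Let $G=\nabla^2V^*$. The
Cauchy--Binet formula writes the cofactor matrix of $G$ as an average of
constant rank-one matrices $e\otimes e$, with weights that are products of
negative powers of linear forms. Such weights are mixtures of degenerate
Gaussians. We apply the Brascamp--Lieb inequality \cite{BL} to the odd function
$\partial_eV^*$ separately in each component of the mixture. At a solution of
\eqref{eq:problem}, an integration by parts gives the opposite inequality.
Hence all these applications are equalities, and this determines $K$.

Several ingredients have earlier sources. The study of maximizers through
their Monge--Amp\`ere equation follows \cite{KW,CKLR}. In the Euclidean case,
testing a Brascamp--Lieb or local Brunn--Minkowski inequality on coordinate
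functions is the key step of Ivaki and Milman \cite{IMiso} and of Nakamura and
Tsuji \cite{NT}. The use of odd derivatives of an even function goes back to
Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}, and Gaussian mixtures were
applied to related problems by Eskenazis, Nayar and Tkocz \cite{ENT}. The
arguments of \cite{vH,Xi} also expand in the generating measure, but proceed by
induction on the dimension. What is new here is the decomposition of $\cof G$
and the resulting Proposition~\ref{prop:trace}.

Section~\ref{sec:prelim} collects the necessary facts on $L_q$-zonoids.
The trace inequality is proved in Section~\ref{sec:trace}, and the two theorems
in Section~\ref{sec:proof}. Section~\ref{sec:BL} derives the functional and
variance inequalities. Section~\ref{sec:examples} treats sharpness and two
geometric applications, and Section~\ref{sec:restrictions} describes what
remains open.

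\section{Preliminaries}\label{sec:prelim}

Integrals without an indicated domain are over $\R^n$, or over $\Sph^{n-1}$
when the measure lives there. We write $\sigma$ for surface measure on the
sphere and refer to \cite{Schneider} for convex geometry. Throughout,
\[
 1<q\le2,\qquad p=\frac q{q-1},\qquad \eps=q-1=\frac1{p-1}.
\]

We use Alexandrov's theorem in the following form
\cite[Theorem~14.25]{Villani}. If $F$ is a finite convex function, then for
almost every $x$ there is a matrix $\nabla^2F(x)\ge0$ such that
\begin{equation}\label{eq:Alexandrov}
 z=\nabla F(x)+\nabla^2F(x)(y-x)+o(|y-x|)
 \qquad(y\to x,\ z\in\partial F(y)).
\end{equation}
This matrix is the density of the absolutely continuous part of the
distributional Hessian. The singular part is a positive semidefinite matrix
measure.

\subsection{The Monge--Amp\`ere measure of a body}

For a symmetric convex body $K$, the functions
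\[
 \Phi_K=\frac1p\|\cdot\|_K^p,\qquad \Psi_K=\frac1q h_K^q
\]
are Legendre transforms of each other. Let $M_K$ be the image of Lebesgue
measure under $\nabla\Phi_K$. This is the Monge--Amp\`ere measure of $\Psi_K$,
that is, $M_K(E)=|\partial\Psi_K(E)|$.

\begin{lemma}\label{lem:polar}
We have $\Phi_K=\eps\,\Psi_K\circ\nabla\Phi_K$ almost everywhere. In polar
coordinates $\xi=ru$,
\begin{equation}\label{eq:polar}
 dM_K=\eps\,r^{n\eps-1}\,dr\;h_K(u)^{1+n\eps}\,dS_K(u).
\end{equation}
\end{lemma}

\begin{proof}
Almost every $x$ has the form $x=ty$, where $t>0$ and $y\in\partial K$ has a
unique unit normal $u$. Then $\nabla\Phi_K(x)=t^{p-1}u/h_K(u)$, and hence
$\Psi_K(\nabla\Phi_K(x))=t^p/q$. This gives the first identity. For the
second, substitute $t=(r\,h_K(u))^\eps$ in
$dx=t^{n-1}h_K(u)\,dt\,d\mathcal H^{n-1}(y)$.
\end{proof}

Take $s=n\eps$. By \eqref{eq:polar}, $M_K(K^\circ)=|K|$ and
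$M_{tK}=t^{nq}M_K$, and equation \eqref{eq:problem} says that $M_K=cM_L$.
Define
\begin{equation}\label{eq:functional-set}
 \mathcal F_L(K)=|K|^\eps M_L(K^\circ)
 =\frac{|K|^{s/n}}n\int h_K^{-s}\,h_L^{1+s}\,dS_L.
\end{equation}
Since $V^*=\Psi_L$, both \eqref{eq:main} and \eqref{eq:Mink} say that
$\mathcal F_L(K)\le\mathcal F_L(L)=|L|^q$.

\subsection{\texorpdfstring{$L_q$}{Lq}-zonoids}

Let $L$ be given by \eqref{eq:zonoid}, and write $U=V^*=\Psi_L$. The function
$U$ is $C^1$, strictly convex and superlinear, and therefore so is $V$. By
Fubini's theorem, $\nabla U$ belongs to $W^{1,1}_\loc$ and has derivative
\begin{equation}\label{eq:G}
 G(\xi)=\eps\int|\ip{\xi}{v}|^{q-2}\,v\otimes v\,dm(v).
\end{equation}
This matrix is finite almost everywhere. Because $q\le2$ and $\supp m$ spans
$\R^n$, there is $c>0$ such that, almost everywhere,
\begin{equation}\label{eq:G-basic}
 G(\xi)\ge c\,|\xi|^{q-2}\,\Id,\qquad G(\xi)\xi=\eps\nabla U(\xi).
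\end{equation}

\begin{lemma}\label{lem:density}
We have $dM_L=\det G(\xi)\,d\xi$. In particular, $M_L$ has the same null sets
as Lebesgue measure.
\end{lemma}

\begin{proof}
For $\delta>0$, define $\psi_\delta$ by
$\psi_\delta''(t)=\eps(t^2+\delta)^{(q-2)/2}$ and
$\psi_\delta(0)=\psi_\delta'(0)=0$. The smooth convex functions
$U_\delta(\xi)=\int\psi_\delta(\ip{\xi}{v})\,dm(v)$ tend to $U$ locally
uniformly as $\delta\downarrow0$. Their Monge--Amp\`ere measures
$\det\nabla^2U_\delta\,d\xi$ therefore converge weakly to $M_L$
\cite[Proposition~2.6]{Figalli}. On the other hand, $\nabla^2U_\delta$
increases to $G$, so $\det\nabla^2U_\delta$ increases to $\det G$ almost
everywhere. Monotone convergence identifies the limit.
\end{proof}

\begin{lemma}\label{lem:blocks}
There is a decomposition $\R^n=E_1\oplus\dots\oplus E_k$ such that
$\supp m\subset\bigcup_jE_j$ and $\A_m$ consists of the maps which are scalar
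on each $E_j$. If $T\in\A_m$ is invertible, then
\begin{equation}\label{eq:invariance}
 M_{TL}=|\det T|^qM_L,\qquad \mathcal F_L(TL)=\mathcal F_L(L).
\end{equation}
\end{lemma}

\begin{proof}
In a basis chosen from $\supp m$, the set $\A_m$ is a unital algebra of
diagonal matrices. Let $E_1,\dots,E_k$ be its joint eigenspaces. A generic
$T_0\in\A_m$ has distinct eigenvalues on these spaces. Thus each $v\in\supp m$,
being an eigenvector of $T_0$, lies in one of them. The polynomials in $T_0$
give all maps which are scalar on each $E_j$.

Suppose $T=t_j\Id$ on $E_j$. Then $TL$ is generated by the measure equal to
$|t_j|^qm$ on $E_j$. Its matrix \eqref{eq:G} is $DG$, where $D=|t_j|^q\Id$ on
$E_j$. Lemma~\ref{lem:density} gives the first identity. It follows that
$\mathcal F_L(TL)=|TL|^{\eps}\,|TL|/|\det T|^q=|L|^q$.
\end{proof}

The classes of $L_q$-zonoids grow as $q$ decreases. We need this classical
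fact with one additional observation.

\begin{lemma}\label{lem:nested}
If $1<q'<q\le2$, then every $L_q$-zonoid is an $L_{q'}$-zonoid with a
generating measure $m'$ for which $\A_{m'}=\R\,\Id$.
\end{lemma}

\begin{proof}
Let $X$ be the symmetric $q$-stable random vector with characteristic function
$e^{-h_L^q}$. Then $\mathbb E|X|^{q'}<\infty$ and
$\mathbb E|\ip{\xi}{X}|^{q'}=c\,h_L(\xi)^{q'}$. We may take for $m'$ the law of
$X/|X|$ weighted by $|X|^{q'}/c$. The characteristic function is integrable, so
$X$ has a density and $m'\ll\sigma$. The unit eigenvectors of a nonscalar map
form a $\sigma$-null set.
\end{proof}

\section{The trace inequality}\label{sec:trace}

Solutions of \eqref{eq:problem} need not be smooth. We therefore record the
Brascamp--Lieb inequality for a general convex potential. The proof is the
usual $L^2$ argument; compare \cite{CFM}.

\begin{lemma}\label{lem:BL}
Let $\Theta:\R^n\to\R$ be even, convex and coercive, with $\nabla^2\Theta>0$
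almost everywhere. If $w\in W^{1,1}_\loc\cap L^2(e^{-\Theta})$ is odd, then
\[
 \int w^2e^{-\Theta}\le
 \int\ip{(\nabla^2\Theta)^{-1}\nabla w}{\nabla w}\,e^{-\Theta}.
\]
\end{lemma}

\begin{proof}
Put $d\mu=e^{-\Theta}dx$ and
$\mathcal Lu=\Delta u-\ip{\nabla\Theta}{\nabla u}$ for $u\in C_c^\infty$. Apply
the integrated Bochner formula to a mollification of $\Theta$. The mollified
gradients converge almost everywhere and are locally bounded. The mollified
Hessians dominate the mollifications of $\nabla^2\Theta$, which converge in
$L^1_\loc$. In the limit,
\[
 \int\ip{\nabla^2\Theta\,\nabla u}{\nabla u}\,d\mu
 \le\int(\mathcal Lu)^2\,d\mu.
\]
Let $I$ be the right-hand side in the statement, and assume $I<\infty$.
Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:BL-dual}
 -\int w\,\mathcal Lu\,d\mu=\int\ip{\nabla w}{\nabla u}\,d\mu
 \le I^{1/2}\|\mathcal Lu\|_{L^2(\mu)}.
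\end{equation}

The functions $\mathcal Lu$ are dense among the mean-zero functions in
$L^2(\mu)$. Indeed, suppose $g\in L^2(\mu)$ is orthogonal to all of them. Then
$F=ge^{-\Theta}$ satisfies $\Delta F=-\operatorname{div}(F\nabla\Theta)$ in the
sense of distributions, with $F\nabla\Theta\in L^2_\loc$. Hence $F$ and $g$
belong to $W^{1,2}_\loc$, and $\operatorname{div}(e^{-\Theta}\nabla g)=0$.
Testing this equation against $\chi^2g$ gives
$\int|\nabla(\chi g)|^2d\mu=\int g^2|\nabla\chi|^2d\mu$ for
$\chi\in C_c^\infty$. Taking cutoffs which exhaust $\R^n$ shows that $g$ is
constant. Since $w$ is odd, we may now let $-\mathcal Lu\to w$ in
\eqref{eq:BL-dual}.
\end{proof}

For the rest of this section assume $q<2$. Let $\Omega$ be the set of tuples
$\omega=(v_1,\dots,v_{n-1},\tau_1,\dots,\tau_{n-1})$, where the $v_i$ are
linearly independent unit vectors and $\tau_i>0$. Define a vector $e_\omega$
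and a matrix $A_\omega\ge0$ by
\[
 \ip{e_\omega}{x}=\det(v_1,\dots,v_{n-1},x),\qquad
 A_\omega=\sum_{i=1}^{n-1}\tau_i\,v_i\otimes v_i.
\]

\begin{lemma}\label{lem:mixture}
Let $d\pi=C\prod_i\tau_i^{-q/2}\,d\tau_i\,dm(v_i)$ on $\Omega$. For a suitable
$C=C(n,q)>0$ and almost every $\xi$,
\begin{equation}\label{eq:mixture}
 (\det G(\xi))\,G(\xi)^{-1}
 =\int_\Omega e^{-\ip{A_\omega\xi}{\xi}/2}\;
   e_\omega\otimes e_\omega\,d\pi(\omega).
\end{equation}
\end{lemma}

\begin{proof}
For a finite measure $\kappa$ on the sphere, the Cauchy--Binet formula reads
\[
 \det\int v\otimes v\,d\kappa
 =\frac1{n!}\int\det(v_1,\dots,v_n)^2\,d\kappa^{\otimes n}.
\]
Apply it to $G(\xi)+t\,x\otimes x$ with $|x|=1$, and compare the coefficients
of $t$. This gives
\[
 (\det G)\ip{G^{-1}x}{x}
 =\frac{\eps^{n-1}}{(n-1)!}\int\det(v_1,\dots,v_{n-1},x)^2
   \prod_{i=1}^{n-1}|\ip{\xi}{v_i}|^{q-2}\,dm(v_i).
\]
Dependent tuples contribute nothing. It remains to insert in each factor the
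identity $|t|^{q-2}=c_q\int_0^\infty e^{-\tau t^2/2}\tau^{-q/2}\,d\tau$, which
holds because $q<2$.
\end{proof}

\begin{proposition}\label{prop:trace}
Let $\Psi:\R^n\to\R$ be even, convex and coercive, with $\nabla^2\Psi>0$
almost everywhere. Then
\begin{equation}\label{eq:trace}
 \int qU\,e^{-\eps\Psi}\,dM_L
 \le\int\tr\bigl(G\,(\nabla^2\Psi)^{-1}\bigr)\,e^{-\eps\Psi}\,dM_L.
\end{equation}
If equality holds, then $G\,(\nabla^2\Psi)^{-1}\in\A_m$ almost everywhere.
\end{proposition}

\begin{proof}
Write $H=\nabla^2\Psi$. Fix $\omega\in\Omega$ and put
\[
 \Theta_\omega(\xi)=\eps\Psi(\xi)+\tfrac12\ip{A_\omega\xi}{\xi},\qquad
 w(\xi)=\ip{\nabla U(\xi)}{e_\omega}.
\]
The function $w$ is odd, has polynomial growth, and satisfies
$\nabla w=Ge_\omega$. By Lemma~\ref{lem:BL},
\begin{align}
 \eps\int\ip{\nabla U}{e_\omega}^2e^{-\Theta_\omega}
 &\le\int\ip{(H+A_\omega/\eps)^{-1}Ge_\omega}{Ge_\omega}\,
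      e^{-\Theta_\omega}\notag\\
 &\le\int\ip{H^{-1}Ge_\omega}{Ge_\omega}\,e^{-\Theta_\omega}.
 \label{eq:component}
\end{align}
Integrate against $\pi$, using \eqref{eq:mixture} and
Lemma~\ref{lem:density}. The first term becomes the integral, with respect to
$e^{-\eps\Psi}dM_L$, of
\[
 \eps\ip{G^{-1}\nabla U}{\nabla U}=\ip{\xi}{\nabla U}=qU,
\]
where we used \eqref{eq:G-basic}. The last term becomes the integral of
$\tr(G^{-1}\,GH^{-1}G)=\tr(GH^{-1})$. This proves \eqref{eq:trace}.

The left-hand side of \eqref{eq:trace} is finite, since $M_L$ is homogeneous
and $\Psi$ grows at least linearly. Thus equality forces the last two
integrands in \eqref{eq:component} to agree for almost every $(\omega,\xi)$.
For matrices $H>0$ and $B\ge0$,
\[
 \ip{(H+B)^{-1}b}{b}=\max_y\{2\ip by-\ip{Hy}{y}-\ip{By}{y}\}.
\]
If this equals $\ip{H^{-1}b}{b}$, the maximizer must be $y=H^{-1}b$ and must
satisfy $By=0$. Consequently $A_\omega H^{-1}Ge_\omega=0$, so that
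$H^{-1}Ge_\omega$ is orthogonal to $v_1$. With $T=GH^{-1}$, this says
\begin{equation}\label{eq:det-zero}
 \det(v_1,\dots,v_{n-1},Tv_1)=0.
\end{equation}
By Fubini's theorem, for almost every $\xi$ the matrix $T=T(\xi)$ satisfies
\eqref{eq:det-zero} for $m^{\otimes(n-1)}$-almost every tuple. By continuity it
does so for all $v_1,\dots,v_{n-1}\in\supp m$. Extend a given $v_1\in\supp m$
to a basis $v_1,\dots,v_n$ in $\supp m$. Applying \eqref{eq:det-zero} with
$v_j$ omitted shows that the $j$th coordinate of $Tv_1$ vanishes, for each
$j\ge2$. Hence $Tv_1\in\R v_1$.
\end{proof}

\section{Rigidity and the proof of the main theorems}\label{sec:proof}

We assume $q<2$ until the last proof of this section. The opposite of
\eqref{eq:trace} comes from integrating by parts along the generating
directions.

\begin{lemma}\label{lem:parts}
Let $K$ be a symmetric convex body for which $M_K$ is absolutely continuous,
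and let $\Phi=\Phi_K$. Then
\begin{equation}\label{eq:parts}
 \int\tr\bigl(G(\nabla\Phi)\,\nabla^2\Phi\bigr)\,e^{-\Phi}
 \le\int qU(\nabla\Phi)\,e^{-\Phi}<\infty.
\end{equation}
If equality holds, then $\Phi\in W^{2,1}_\loc$.
\end{lemma}

\begin{proof}
Fix a unit vector $v$. Absolute continuity of $M_K$ implies that
$\ip{\nabla\Phi}{v}\ne0$ almost everywhere. On a line parallel to $v$, put
$\varphi(t)=\Phi(x+tv)$ and $g=|\varphi'|^{q-2}\varphi'$, where $\varphi'$ is
the right derivative. The function $g$ is nondecreasing and has polynomial
growth. On almost every line, $g'=\eps|\varphi'|^{q-2}\varphi''$ and
$\varphi''=\ip{\nabla^2\Phi\,v}{v}$ almost everywhere. Therefore
\begin{equation}\label{eq:line}
 \int_\R\eps|\varphi'|^{q-2}\varphi''e^{-\varphi}\,dt
 \le\int_\R e^{-\varphi}\,dg
 =\int_\R|\varphi'|^qe^{-\varphi}\,dt.
\end{equation}
Integrating over these lines, and then against $dm(v)$, gives \eqref{eq:parts}.

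Suppose equality holds. Then for $m$-almost every $v$, and on almost every line
parallel to $v$, the measure $dg$ has no singular part. Since $p>2$, the
function $\varphi'=|g|^{p-2}g$ is then locally absolutely continuous as well.
Thus the measure $\partial_v^2\Phi$ is absolutely continuous for $m$-almost
every $v$, and so for all $v$ in some basis of $\R^n$. In this basis, the
singular part of the Hessian is positive semidefinite with zero diagonal. Hence
it vanishes.
\end{proof}

\begin{proposition}\label{prop:rigidity}
If a symmetric convex body $K$ satisfies $M_K=cM_L$ for some $c>0$, then $K=TL$
for an invertible $T\in\A_m$.
\end{proposition}

\begin{proof}
After dilating $K$, we may assume $c=1$. The hypothesis and the conclusion are
preserved when the same invertible linear map is applied to $K$ and $L$. We may
therefore also assume that the spaces $E_j$ of Lemma~\ref{lem:blocks} are
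mutually orthogonal. Write $\Phi=\Phi_K$ and $\Psi=\Psi_K$.

By Lemma~\ref{lem:density}, $\nabla\Phi$ sends Lebesgue measure to a measure
with the same null sets. Thus, for almost every $x$, the expansion
\eqref{eq:Alexandrov} holds both for $\Phi$ at $x$ and for $\Psi$ at
$\nabla\Phi(x)$. Since $z\in\partial\Phi(y)$ if and only if
$y\in\partial\Psi(z)$, composing the two expansions gives
\begin{equation}\label{eq:inverse}
 \nabla^2\Psi(\nabla\Phi(x))\,\nabla^2\Phi(x)=\Id
 \qquad\text{for almost every }x.
\end{equation}
In particular $\nabla^2\Psi>0$ almost everywhere with respect to $M_L$, and
hence with respect to Lebesgue measure.

By Lemma~\ref{lem:polar}, $\nabla\Phi$ sends $e^{-\Phi}dx$ to
$e^{-\eps\Psi}dM_L$. Proposition~\ref{prop:trace}, identity \eqref{eq:inverse}
and Lemma~\ref{lem:parts} now give
\begin{align*}
 \int qU\,e^{-\eps\Psi}\,dM_L
 &\le\int\tr\bigl(G\,(\nabla^2\Psi)^{-1}\bigr)e^{-\eps\Psi}\,dM_L
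  =\int\tr\bigl(G(\nabla\Phi)\,\nabla^2\Phi\bigr)e^{-\Phi}\\
 &\le\int qU(\nabla\Phi)\,e^{-\Phi}
  =\int qU\,e^{-\eps\Psi}\,dM_L.
\end{align*}
Both inequalities are therefore equalities. We conclude that
$\Phi\in W^{2,1}_\loc$ and that $G\,(\nabla^2\Psi)^{-1}\in\A_m$ almost
everywhere.

Write $\xi=(\xi_1,\dots,\xi_k)$ with $\xi_j\in E_j$. Since
$\supp m\subset\bigcup E_j$, we have $U(\xi)=\sum_jU_j(\xi_j)$ and
$G(\xi)=\bigoplus_jG_j(\xi_j)$. Thus there are functions $t_j(\xi)>0$ such that
\begin{equation}\label{eq:block-Hessian}
 \nabla^2\Psi(\xi)=\bigoplus_jt_j(\xi)\,G_j(\xi_j)
 \qquad\text{almost everywhere}.
\end{equation}
By \eqref{eq:inverse}, $\nabla^2\Phi$ is block diagonal as well. As
$\Phi\in W^{2,1}_\loc$, its mixed distributional derivatives between different
blocks vanish. Hence $\Phi(x)=\sum_j\Phi_j(x_j)$, and consequently
$\Psi(\xi)=\sum_j\Psi_j(\xi_j)$. Here $\Psi_j$ is the restriction of $\Psi$ to
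$E_j$. It is even, convex, $q$-homogeneous and positive away from zero.

Apply \eqref{eq:block-Hessian} to the vector $\xi_j$. Euler's identity gives
$\nabla\Psi_j(\xi_j)=t_j(\xi)\nabla U_j(\xi_j)$. Taking the scalar product with
$\xi_j$ gives $\Psi_j(\xi_j)=t_j(\xi)U_j(\xi_j)$. It follows that the locally
Lipschitz function $\log(\Psi_j/U_j)$ has zero gradient almost everywhere on
$E_j\setminus\{0\}$. It is even, so it is constant, also when $\dim E_j=1$.
Thus $\Psi=\sum_jc_j^qU_j$ with $c_j>0$. This means that $K=TL$, where
$T=c_j\Id$ on $E_j$.
\end{proof}

The next lemma is the standard variational approach to the Minkowski problem;
see Chou and Wang \cite{CW}.

\begin{lemma}\label{lem:maximizer}
If $K$ maximizes $\mathcal F_L$ among symmetric convex bodies, then $M_K=cM_L$
for some $c>0$. If $m$ has a bounded density with respect to $\sigma$, a
maximizer exists.
\end{lemma}

\begin{proof}
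Put $s=n\eps<n$ and $d\nu=h_L^{1+s}dS_L$. Let $K$ be a maximizer, let $g$ be
even and continuous on the sphere, and let $K_t$ be the Wulff shape of
$h_K+tg$. Since $h_{K_t}\le h_K+tg$, the function
\[
 t\longmapsto|K_t|^{s/n}\int(h_K+tg)^{-s}\,d\nu
\]
has a local maximum at zero. Alexandrov's variational formula
\cite[Lemma~7.5.3]{Schneider} says that the derivative of $|K_t|$ at zero is
$\int g\,dS_K$. Hence $\int g\,dS_K=c\int g\,h_K^{-1-s}d\nu$, with $c>0$
independent of $g$. Both measures are even, so $K$ solves \eqref{eq:problem}.

Now let $m$ have a bounded density. Then $G$ is bounded on the sphere, because
$q-2>-1$. Comparing \eqref{eq:polar} with Lemma~\ref{lem:density} gives
$\eps\,d\nu=\det G\,d\sigma$, and so $\nu\le C\sigma$. The functional is
invariant under dilation; take a maximizing sequence with $|K_j|=1$. By John's
theorem, $K_j$ contains a centered ellipsoid $\mathcal E_j$ of volume at least
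$n^{-n/2}$. Therefore
\[
 \int h_{K_j}^{-n}\,d\sigma\le n|\mathcal E_j^\circ|\le C_n.
\]
Suppose that, along a subsequence, $R_ju_j\in K_j$ with $|u_j|=1$ and
$R_j\to\infty$. Outside the band $Z_j=\{u:|\ip{u}{u_j}|\le R_j^{-1/2}\}$ we
have $h_{K_j}\ge R_j^{1/2}$. By H\"older's inequality,
\[
 \int h_{K_j}^{-s}\,d\sigma
 \le C_n^{s/n}\sigma(Z_j)^{1-s/n}+\sigma(\Sph^{n-1})R_j^{-s/2}
 \longrightarrow0.
\]
This is impossible for a maximizing sequence. Thus the $K_j$ are uniformly
bounded. A subsequence converges to a symmetric convex body of volume one,
which is a maximizer by continuity.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:unique}]
First let $q<2$ and $s=n(q-1)$. If $m$ has a bounded density,
Lemma~\ref{lem:maximizer} provides a maximizer of $\mathcal F_L$. By
Proposition~\ref{prop:rigidity} it has the form $TL$ with $T\in\A_m$, and by
\eqref{eq:invariance} the maximum equals $\mathcal F_L(L)$. This proves
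\eqref{eq:Mink} for such $m$.

A general $m$ is a weak limit of measures with bounded densities. The
corresponding bodies converge to $L$ in the Hausdorff metric, and their surface
area measures converge weakly. Hence \eqref{eq:Mink} holds for every
$L_q$-zonoid.

If (i) holds, then $K$ is a maximizer, and Lemma~\ref{lem:maximizer} gives
(ii). Proposition~\ref{prop:rigidity} shows that (ii) implies (iii), and
\eqref{eq:invariance} shows that (iii) implies (i). This proves
Theorem~\ref{thm:main} for $p>2$, and Theorem~\ref{thm:unique} for
$s=n(q-1)$.

If $q\le2$ and $0<s<n(q-1)$, put $q'=1+s/n<q$. Apply the case just proved with
the exponent $q'$ and the measure $m'$ of Lemma~\ref{lem:nested}. This
completes the proof of Theorem~\ref{thm:unique}. Finally, letting $s\uparrow n$
for $q=2$ gives Theorem~\ref{thm:main} for $p=2$.
\end{proof}

\section{Functional and Brascamp--Lieb inequalities}\label{sec:BL}

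\begin{proof}[Proof of Corollary~\ref{cor:functional}]
By Lemma~\ref{lem:nested}, the unit ball is an $L_q$-zonoid for $q=p/(p-1)$.
Thus \eqref{eq:main} holds. Theorem~6.1 of \cite{KLR} states that, for an even,
strictly convex, $C^1$ and $p$-homogeneous $V$ which is positive away from
zero, \eqref{eq:main} implies \eqref{eq:FM} for all $\rho,f,g$ as in the
corollary. Our $V$ has these properties.

For \eqref{eq:functional}, take $\rho(t)=e^{-t/p}$ and $f=e^{-\Phi}$. Let $g$
increase to $e^{-\Phi^*(\nabla V)/(p-1)}$ through bounded functions of compact
support.
\end{proof}

The radial cost and transport-entropy inequalities of
\cite[Propositions~6.3 and~6.4]{KLR} assume nothing more about $V$. They
therefore hold for the same norms.

We next obtain the strong Brascamp--Lieb inequality discussed in \cite{CKLR}.
Since $\nabla^2V$ may degenerate, it is convenient to use test functions which
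are smooth in the dual variable.

\begin{corollary}\label{cor:BL}
Let $V$ be as in Corollary~\ref{cor:functional} and let
$d\mu=Z^{-1}e^{-V}dx$ be a probability measure. If $f=g\circ\nabla V$, where
$g\in C_c^\infty(\R^n)$ is even, then
\begin{equation}\label{eq:strong-BL}
 \Var_\mu(f)\le\Bigl(1-\frac1p\Bigr)
 \int\ip{(\nabla^2V)^{-1}\nabla f}{\nabla f}\,d\mu.
\end{equation}
\end{corollary}

\begin{proof}
Let $\nu$ be the image of $\mu$ under $\nabla V$. By \eqref{eq:G-basic}, $U$ is
uniformly convex on bounded sets, so $U+tg$ is convex for small $|t|$. For
$\xi=\nabla V(x)$,
\[
 (U+tg)^*(x)=V(x)-tg(\xi)+R_t(\xi),
\]
where
\[
 R_t(\xi)=\sup_\zeta\bigl\{U(\xi)+\ip{\nabla U(\xi)}{\zeta-\xi}-U(\zeta)
            -t(g(\zeta)-g(\xi))\bigr\}.
\]
This remainder vanishes outside $\supp g$. On $\supp g$, the supremum is
attained within distance $O(|t|)$ of $\xi$, uniformly in $\xi$. Hence
$0\le R_t\le Ct^2$, and $R_t/t^2\to\frac12\ip{G^{-1}\nabla g}{\nabla g}$ almost
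everywhere.

Since $\eps U(\nabla V)=V$, inequality \eqref{eq:functional} for
$\Phi=(U+tg)^*$ reads
\[
 \log\int e^{tg-R_t}\,d\nu+\frac1\eps\log\int e^{-\eps tg}\,d\nu\le0.
\]
The terms of order $t$ cancel. By dominated convergence, those of order $t^2$
give
\[
 (1+\eps)\Var_\nu(g)\le\int\ip{G^{-1}\nabla g}{\nabla g}\,d\nu.
\]
Finally, $(1+\eps)^{-1}=1-1/p$, and $\nabla^2V=G(\nabla V)^{-1}$ almost
everywhere by \eqref{eq:inverse}.
\end{proof}

The constant is attained by the dilation direction $f=V$. Indeed,
$\Var_\mu(V)=n/p$, while the integral in \eqref{eq:strong-BL} equals $n/(p-1)$.

The geometric version of this calculation strengthens Minkowski's quadratic
inequality. We denote mixed volumes by $\mathsf V$.

\begin{corollary}\label{cor:quadratic}
Let $L$ be an $L_q$-zonoid and let $s=n(q-1)$. Every symmetric convex body $K$
satisfies
\[
 (n+s)\frac{\mathsf V(K,L,\dots,L)^2}{|L|}
 \ge(n-1)\mathsf V(K,K,L,\dots,L)+\frac{1+s}n\int\frac{h_K^2}{h_L}\,dS_L.
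\]
\end{corollary}

\begin{proof}
Apply \eqref{eq:Mink} to $L+tK$ and take logarithms. Put $z=h_K/h_L$ and
$\beta=\mathsf V(K,K,L,\dots,L)/|L|$, and let $\mathbb E$ denote integration
against the probability measure $h_L\,dS_L/(n|L|)$. Then
\[
 \log\mathbb E(1+tz)^{-s}
 \le-\frac sn\log\Bigl(1+nt\,\mathbb Ez+\tbinom n2t^2\beta+O(t^3)\Bigr).
\]
The terms of order $t$ agree. Those of order $t^2$ give
$(s+1)\mathbb Ez^2-s(\mathbb Ez)^2\le n(\mathbb Ez)^2-(n-1)\beta$, which is the
claim.
\end{proof}

The limiting case $s=0$ is the local logarithmic Brunn--Minkowski inequality of
\cite{vH}. For a smooth $L$ of positive curvature, the corollary says that the
first nonzero even eigenvalue of the Hilbert--Brunn--Minkowski operator is at
least $nq$, in the normalization of \cite{Milman}. The cube and the ball have
the values $n$ and $2n$.

\section{Examples and sharpness}\label{sec:examples}

\subsection{Projections of \texorpdfstring{$\ell_p$}{lp} balls}

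Let $A:\R^N\to\R^n$ be surjective, with nonzero columns $a_1,\dots,a_N$. For
$p\ge2$, the body $L=AB_p^N$ has $h_L(\xi)^q=\sum_i|\ip{\xi}{a_i}|^q$. It is
an $L_q$-zonoid with an atomic generating measure. Taking $A=\Id$ and using
Lemma~\ref{lem:nested}, we recover the inequality of \cite{CKLR} for $B_r^n$
with all exponents $p\ge r\ge2$. In general $L$ has no hyperplane of symmetry.
Nevertheless, the exact range of \eqref{eq:Mink} is the same for every $A$.

\begin{proposition}\label{prop:sharp}
If the generating measure of an $L_q$-zonoid $L$ has an atom, then
\eqref{eq:Mink} holds for all symmetric $K$ if and only if $s\le n(q-1)$.
\end{proposition}

\begin{proof}
Only necessity remains. Let $v$ be an atom. On the unit ball, \eqref{eq:G} and
\eqref{eq:G-basic} give
\[
 G(\xi)\ge c\bigl(\Id+|\ip{\xi}{v}|^{q-2}v\otimes v\bigr),
 \qquad \det G(\xi)\ge c'|\ip{\xi}{v}|^{q-2}.
\]
For $t\ge1$ let $Z_t=\{u\in\Sph^{n-1}:|\ip uv|\le1/t\}$. Integrating $\det G$
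over $\{ru:u\in Z_t,\ 0<r\le1\}$ and using \eqref{eq:polar}, we find
$S_L(Z_t)\ge c''t^{1-q}$.

Now take $K_t=L+t[-v,v]$. Its volume is at least a constant multiple of $t$,
and $h_{K_t}\le h_L+1$ on $Z_t$. Therefore
\[
 |K_t|^{s/n}\int h_{K_t}^{-s}h_L^{1+s}\,dS_L\ge c'''\,t^{s/n-(q-1)}.
\]
The right-hand side is unbounded if $s>n(q-1)$.
\end{proof}

Theorem~\ref{thm:main} expresses the volume of an $L_q$-zonoid as a maximum of
polynomials in $m$ with nonnegative coefficients. This yields a counterpart of
the strong $(B)$ property for projections. For zonotopes, the corresponding
statement is the log-convexity used by Xi \cite{Xi}.

\begin{corollary}
For $p\ge2$ and a surjective $A:\R^N\to\R^n$, the function
\[
 (t_1,\dots,t_N)\longmapsto
 \log\bigl|A\diag(e^{t_1},\dots,e^{t_N})B_p^N\bigr|
\]
is convex on $\R^N$.
\end{corollary}

\begin{proof}
We may discard zero columns. Denote the body by $L_t$. By
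Theorem~\ref{thm:main}, $|L_t|^q=\max_K|K|^\eps\int_{K^\circ}\det G_t$, where
$G_t=\eps\sum_ie^{qt_i}|\ip{\xi}{a_i}|^{q-2}a_i\otimes a_i$. By the
Cauchy--Binet formula, for each $K$ the integral is a nonnegative combination
of the functions $\exp(q\sum_{i\in I}t_i)$ with $|I|=n$. Sums and maxima of
log-convex functions are log-convex.
\end{proof}

\subsection{Isomorphic approximation of zonoids}

A zonoid need not satisfy \eqref{eq:Mink} for any $s>0$. However, at bounded
distance from it there is always a body for which $s$ is of order $n/\log n$.
This should be compared with the exponent $1/4$ obtained for general bodies in
\cite{Milman}.

\begin{corollary}
Let $Z$ be a zonoid with nonempty interior, centered at the origin, and let
$1<\gamma\le\sqrt n$. There is a body $L$ with $Z\subset L\subset\gamma Z$
which satisfies \eqref{eq:Mink} for all $0<s\le n\log\gamma/\log n$.
\end{corollary}

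\begin{proof}
The statement is linearly invariant. By Lewis's theorem \cite{Lewis}, we may
assume $h_Z(\xi)=\int|\ip{\xi}{v}|\,dm(v)$ with $\int v\otimes v\,dm=\Id$. Then
$m$ has mass $n$. Also $|\xi|^2=\int\ip{\xi}{v}^2dm\le|\xi|h_Z(\xi)$, so
$|\xi|\le h_Z(\xi)$.

Put $p=\log n/\log\gamma\ge2$ and
$h_L(\xi)^q=n^{q-1}\int|\ip{\xi}{v}|^qdm(v)$. H\"older's inequality gives
$h_Z\le h_L$. In the other direction,
\[
 h_L(\xi)^q\le n^{q-1}|\xi|^{q-1}h_Z(\xi)\le n^{q-1}h_Z(\xi)^q,
\]
so $h_L\le n^{1/p}h_Z=\gamma h_Z$. Theorem~\ref{thm:unique} applies, since
$n/p<n/(p-1)=n(q-1)$.
\end{proof}

\section{Projections and restrictions}\label{sec:restrictions}

The class in Theorem~\ref{thm:main} is closed under projections and under
$\ell_p$-sums, but not under sections. The argument uses the representation
\eqref{eq:G} of the Hessian of $V^*$, and the fact that the weight $|t|^{q-2}$
decreases with $|t|$. For a subspace of $L_p$ with $p>2$, it is the Hessian of
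$V$ which has such a representation, and its weight $|t|^{p-2}$ increases.
Lemma~\ref{lem:mixture} is then unavailable.

For this reason we do not settle the question in \cite[Section~9]{KLR} about
restricting the variance inequalities to an arbitrary symmetric convex body.
Nor do we know whether \eqref{eq:main} holds for the unit balls of all
subspaces of $L_p$, $p>2$. A positive answer would contain the logarithmic
Minkowski inequality for all symmetric bodies as the limit $p\to\infty$, just
as Theorem~\ref{thm:main} contains it for zonoids.

\end{document}
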